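\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\codim}{codim}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bg}{\bar g}
\newcommand{\sm}{\mathrm{sm}}

\title{Non-Lefschetz loci of general complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
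Let $A$ be a general Artinian complete intersection over $\cc$, and let $\mathcal L_j(A)$ be the set of linear forms for which multiplication $A_{j-1}\to A_j$ does not have maximal rank. We prove that every $\mathcal L_j(A)$ has the expected codimension, in any number $\geq 3$ of variables and for all degrees of the generators. This settles a conjecture of Boij, Migliore, Mir\'o-Roig and Nagel, who proved it in three and four variables. In particular, if there are at least five variables, the socle degree $e$ is even, and the generators have degree less than $e/2$, then every nonzero linear form is a weak Lefschetz element.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\cc[x_0,\ldots,x_r]/(f_0,\ldots,f_r)$ be an Artinian complete intersection, where the $f_i$ are forms of degrees $2\le d_0\le\cdots\le d_r$. Write $e=\sum(d_i-1)$ for the socle degree and $h_j=\dim A_j$. For $1\le j\le e$, we consider
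\[\mathcal L_j(A):=\{[\ell]\in\pp^r : \ \ell: A_{j-1}\to A_j \text{ does not have maximal rank}\}.\]
The union of these sets is the \textit{non-Lefschetz locus} of $A$, and the linear forms outside it are the \textit{weak Lefschetz elements}. The union coincides with its middle term $\mathcal L_{\lceil e/2\rceil}(A)$ \cite[Section 2]{BMMN}.

Each $\mathcal L_j(A)$ is cut out by the maximal minors of a matrix of linear forms. If we assign codimension $r+1$ to the empty set, it follows that
\begin{equation}\label{expected}
\codim\mathcal L_j(A)\le\min\{|h_j-h_{j-1}|+1,\ r+1\}.
\end{equation}
The right-hand side is called the \textit{expected codimension}.

A theorem of Stanley \cite{S} and Watanabe \cite{W} implies that a general $A$ has a weak Lefschetz element. When $e$ is odd the middle matrix is square, so the non-Lefschetz locus of a general $A$ is a hypersurface. When $e$ is even, Boij, Migliore, Mir\'o-Roig and Nagel conjectured that
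\begin{equation}\label{conj}
\codim\mathcal L_{e/2}(A)=\min\{h_{e/2}-h_{e/2-1}+1,\ r+1\}\qquad\text{for general $A$,}
\end{equation}
and they proved this for $r=2$ and $r=3$ \cite[Section 4]{BMMN}. For $r=2$ the problem is one about jumping lines of rank two bundles on the plane. Marangone has extended that case to general rank two bundles \cite{M1} and has studied its analogue for conics \cite{M2}. The non-Lefschetz loci of monomial complete intersections are described in \cite{BMMN}; see \cite{LC} for positive characteristic. They are usually hypersurfaces, so one cannot deduce \eqref{conj} from the monomial case by semicontinuity.

We prove the conjecture in full, together with its counterpart in every other degree.

\begin{Theorem}\label{main}
Let $r\ge2$ and let $A$ be a general complete intersection of any degrees $2\le d_0\le\cdots\le d_r$. Then $\mathcal L_j(A)$ has the expected codimension for all $1\le j\le e$. In particular, \eqref{conj} holds.
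\end{Theorem}

Most of the work goes into the following case.

\begin{Theorem}\label{empty}
Suppose that $r\ge4$, that $e$ is even, and that $d_r<e/2$. Then for general $A$, every nonzero linear form is a weak Lefschetz element.
\end{Theorem}

\begin{Example}
The table shows three cases of Theorem \ref{main}.
\begin{center}
\begin{tabular}{c|c|c}
degrees & $(h_{e/2-1},h_{e/2})$ & non-Lefschetz locus of a general $A$\\ \hline
\rule{0pt}{2.6ex}$(2,2,2,2,3)$ & $(11,14)$ & finite, of degree $\binom{14}{4}=1001$\\
$(2,2,2,2,2,2)$ & $(15,20)$ & empty\\
$(3,3,3,3,3)$ & $(45,51)$ & empty
\end{tabular}
\end{center}
By contrast, the non-Lefschetz locus of $\cc[x_0,\ldots,x_4]/(x_0^3,\ldots,x_4^3)$ is the union of the coordinate hyperplanes.
\end{Example}

\begin{remark}
Both theorems hold over any algebraically closed field of characteristic zero, since the loci involved are defined over $\mathbb Q$. They concern general $A$ only, and do not address whether every complete intersection has a weak Lefschetz element. See \cite{BMMN2} for recent progress on that question.
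\end{remark}

Here is the idea of the proof. Restricting the $f_i$ to the hyperplane $\ell=0$ gives $r+1$ forms $g_0,\ldots,g_r$ in $r$ variables, and we must bound the codimension of the locus where these forms acquire an unexpected syzygy. Specializing $g_0$ to a product $mg'$ with $m$ linear, we show by induction that the relevant components have codimension at least $r$. This is one less than Theorem \ref{empty} requires. If equality held, then along a hypersurface of forms $g'$, the kernel of $g'$ on $C=\cc[x_1,\ldots,x_r]/(g_1,\ldots,g_r)$ would be spanned by an element that factors as $mu$ in finitely many ways. Summing $m\otimes u$ over these factorizations produces a nonzero linear map $C_{a+1}\to C_1\otimes C_a$ that varies regularly with $C$. The Cayley--Bacharach theorem shows that there is no such map.

Section \ref{sec:B} introduces the loci of forms with unexpected syzygies, and Section \ref{sec:small} treats them in few variables. The inductive codimension bounds are in Section \ref{sec:adm}. Sections \ref{sec:square} and \ref{sec:pencil} provide the regularity needed to sum over factorizations. The first of these uses the characteristic $2$ anisotropy method of Papadakis and Petrotou \cite{PP}, which was applied to generic complete intersections in \cite{AOPP}. The two theorems are proved in Section \ref{sec:proof}.

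\section{The locus $B(\vec d,j)$}\label{sec:B}

Let $R=\cc[x_1,\ldots,x_r]$ and $R^+=R[x_0]$, with $r\ge 2$. For $\vec d=(d_0,\ldots,d_r)$ as above, set
\[V=\bigoplus_{i=0}^rR_{d_i}\qquad\text{and}\qquad V^+=\bigoplus_{i=0}^rR^+_{d_i}.\]
We write $H_i(g)$ for the graded Koszul homology of a sequence of forms $g$. If $\ell$ is a nonzero linear form, then $H_i(g,\ell)=H_i(g|_\ell)$, where $g|_\ell$ is the restriction of $g$ to the hyperplane $\ell=0$. Define closed sets
\begin{align*}
B=B(\vec d,j)&:=\{g\in V: H_1(g)_j\ne0\},\\
J=J(\vec d,j)&:=\{f\in V^+: f|_\ell\in B\text{ for some }\ell\neq 0\}.
\end{align*}
If $f$ defines a complete intersection $A$, then $H_1(f|_\ell)_j$ is the kernel of $\ell:A_{j-1}\to A_j$. We measure the position of $j$ by the two integers
\[\sigma:=\sum_{i=0}^r(d_i-1)+1-2j\qquad\text{and}\qquad\tau:=\sum_{i=0}^{r-1}(d_i-1)-j.\]
Note that $j-d_r=\tau-\sigma$. Theorem \ref{empty} is the assertion that $J\ne V^+$ when $r\ge4$, $\sigma=1$ and $\tau\ge2$.

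We use the theorem of Stanley and Watanabe in the following form: for $b\ge1$,
\begin{equation}\label{stanley}
H_1\big(x_1^{d_1},\ldots,x_r^{d_r},(x_1+\cdots+x_r)^b\big)_j=0\quad\text{ if }\quad 2j\le b+\sum_{i=1}^r(d_i-1).
\end{equation}

Call a set of tuples of forms \textit{invariant} if it is stable under linear changes of variables, under rescaling the entries, and under the substitutions $g_i\mapsto g_i+pg_k$ with $k\ne i$ and $p$ homogeneous of the appropriate degree. These operations generate a connected group. Hence the irreducible components of $B$ and $J$ are invariant. Another example is the set $Y\subset V$ of tuples with a common zero in $\pp^{r-1}$, which is irreducible of codimension $2$.

\subsection{Factoring a generator}
Fix an index $s$, and write $\bg$ for the tuple obtained from $g$ by omitting $g_s$. \textit{We take $s=0$ unless we say otherwise.} If $g_s=mg'$ with $m$ linear, the triangle relating the cones of $m$, $mg'$ and $g'$ gives an exact sequence
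\begin{equation}\label{factor}
H_1(\bg,m)_{j-d_s+1}\longrightarrow H_1(\bg,mg')_j\longrightarrow H_1(\bg,g')_j.
\end{equation}
Let $B',J'$ be the loci obtained from $B,J$ by lowering $d_s$ by one and keeping $j$. When $d_s=2$, this means that we delete $d_s$ and use one variable fewer. Let $B'',J''$ be the loci obtained by deleting $d_s$, using one variable fewer, and replacing $j$ by $j-d_s+1$. For $s=0$, the parameters are
\[(\sigma-1,\ \tau-1)\ \text{ for $B'$}\qquad\text{and}\qquad(\sigma+d_0-1,\ \tau)\ \text{ for $B''$}.\]

Let $Z\subset V$ be irreducible, closed and invariant, of codimension $c$. Its image $W$ under $g\mapsto\bg$ is closed, since it is identified with $Z\cap\{g_s=0\}$. We always write $w$ for the codimension of $W$. For general $\bg\in W$, define
\begin{align*}
\mu&:=\codim\big(\{0\}\cup\{m: H_1(\bg,m)_{j-d_s+1}\ne0\}\subset R_1\big),\\
\nu&:=\codim\big(\{0\}\cup\{g': H_1(\bg,g')_{j}\ne0\}\subset R_{d_s-1}\big).
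\end{align*}

\begin{Lemma}\label{product}
If $Z\subset B$ and $\mu,\nu\ge1$, then $c\ge w+\mu+\nu-1$.
\end{Lemma}

\begin{proof}
Choose linear spaces $\pp^{\mu-1}\subset\pp(R_1)$ and $\pp^{\nu-1}\subset\pp(R_{d_s-1})$ that avoid the two cones. Multiplication maps their product finitely to $\pp(R_{d_s})$. By \eqref{factor}, the image misses the projectivized fiber of $Z$ over $\bg$, which has codimension $c-w$. Hence $c-w>\mu+\nu-2$.
\end{proof}

\subsection{Conormal vectors}
Let $W\subset\bigoplus_{i=1}^rR_{d_i}$ be irreducible, closed and invariant. We write $N\subset\bigoplus_{i=1}^rR_{d_i}^*$ for its conormal space at a general point, so $\dim N=w$. Forms act on vectors $Q=(Q_i)\in N$ by contraction. For a point $P\in\pp^{r-1}$, let $\ev_P$ be evaluation at a fixed vector representing $P$, on forms of any degree.

\begin{Lemma}\label{point}
Suppose that the general member of $W$ is a regular sequence.
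\begin{enumerate}
\item[(a)] If $N$ contains a $k$-dimensional space of vectors $(\lambda_i\ev_P)_i$, all with the same $P$, then $k^2\le w$.
\item[(b)] If $1\le b<d_1$ and $N$ is killed by a cone of codimension at most one in $R_b$, then $w\le1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We may assume $k\geq 1$. Invariance under rescaling and under $\GL_r$ gives $\lambda_ig_i(P)=0$ and $\sum\lambda_i\nabla g_i(P)=0$. Suppose exactly $u$ of the $g_i$ vanish at $P$, so that $u\le r-1$. The $u\times(r-1)$ matrix of their differentials at $P$ has a left kernel of dimension at least $k$. Counting these conditions and letting $P$ vary, we get
\[w\ge u+k(r-1-u+k)-(r-1)=k^2+(k-1)(r-1-u)\ge k^2.\]

(b) The cone spans a subspace of codimension at most one. Each nonzero $Q_i$ therefore has a catalecticant of rank one in degree $b$, so $Q_i=\lambda_i\ev_P$. The point $P$ is the common zero of the subspace. Now (a) gives $w^2\le w$.
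\end{proof}

\begin{Lemma}\label{codim2}
Let $Z\subsetneq V$ be irreducible, closed and invariant. Then $w<c$. If $c\le2$, then either $w=0$ or $Z=Y$.
\end{Lemma}

\begin{proof}
Let $\bg\in W$ be general and let $g_0$ lie in the fiber of $Z$ over $\bg$. Then $\bg+pg_0\in W$ for all $p=(p_i)$, so $g_0$ kills $N$. If $w>0$, the fiber is thus contained in a proper linear subspace. This proves $w<c$. We note that this argument works in any number of variables.

Now suppose that $w=1$ and $c=2$, and let $Q$ span $N$. The fiber is then a hyperplane $L(\bg)\subset R_{d_0}$, and its annihilator is spanned by $\sum p_iQ_i$ for general $p$. The automorphism $(g_0,\bg)\mapsto(g_0,\bg+pg_0)$ of $Z$ carries the conormal vector $(0,Q)$ to $(-\sum p_iQ_i,Q)$. The first component of the latter annihilates the new fiber. Hence $L(\bg+pg_0)=L(\bg)$ for general $g_0\in L(\bg)$ and general $p$.

It follows that the fiber of the rational map $L:W\dashrightarrow\pp(R_{d_0}^*)$ over a general value $L$ is everywhere tangent to the subspace $\bigoplus_i(RL)_{d_i}$. Its closure is therefore a union of cosets of this subspace. By Macaulay's growth theorem \cite[Theorem 4.2.10]{BH}, each $(RL)_{d_i}$ has codimension at most one. So the image of the map has dimension at most $r-1$. The closure of the image is $\GL_r$-stable, so it contains the unique closed orbit $\{\ev_P\}$, which has dimension $r-1$. Thus $L$ consists of the forms vanishing at a point $P$, and the fiber consists of finitely many cosets. As the fiber is stable under rescaling the $g_i$, we get $g_i(P)=0$ for all $i$. Hence $Z=Y$.
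\end{proof}

\subsection{Complete intersections of points}
Let $\Gamma$ be a reduced zero-dimensional complete intersection in a projective space. Let $S$ be its coordinate ring, and let $e_\Gamma$ be the sum of the degrees of its equations minus their number. Choosing vectors that represent the points, we regard each $S_l$ as a subspace of $\cc^\Gamma$. The residue form of the Cayley--Bacharach theorem (see \cite{EGH}) says that there are nonzero constants $\gamma_P$ such that, for the pairing $\sum_{P\in\Gamma}\gamma_Pu(P)v(P)$,
\begin{equation}\label{CB}
S_l^\perp=S_{e_\Gamma-1-l}\qquad\text{for all }l\in\mathbb Z.
\end{equation}
In particular $S_{e_\Gamma}=\cc^\Gamma$. It also follows that, for a form $g$ of degree $b$,
\begin{equation}\label{CB2}
\begin{gathered}
g:S_{l-b}\to S_l\text{ is injective if and only if $\Gamma\cap V(g)$ imposes}\\
\text{independent conditions on forms of degree }e_\Gamma+b-1-l.
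\end{gathered}
\end{equation}

\section{Forms on lines and conics}\label{sec:small}

For $r=2$, the locus $B$ is governed by the splitting type of a vector bundle on $\pp^1$. The count below, which parameterizes inclusions of the kernel bundle and divides by its automorphisms, is the one used by Larson for normal bundles of lines \cite[Section 3]{L}. In this lemma we allow any degrees $0\le d_0\le d_1\le d_2$.

\begin{Lemma}\label{binary}
Let $r=2$. The triples of nonzero forms that have a nonzero syzygy of degree $j$ have codimension at least $\min\{\sigma+1,\tau+2\}$. Hence
\[\codim B\ge\min\{\sigma+1,\ \tau+2,\ d_0+1\}.\]
\end{Lemma}

\begin{proof}
Having a common factor of degree $k$ imposes $2k$ conditions, and dividing by it lowers $\sigma$ and $\tau$ by $k$. So we may assume that the three forms are coprime, and also that $\sigma\ge0$. The syzygy module is then $R(-b)\oplus R(-b')$ with $b\le j$ and $b+b'=\sum d_i$, so $b'-b\ge\sigma+2$.

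If $b<d_2$, then $g_0$ and $g_1$ share a factor of degree at least $d_0+d_1-b\ge\tau+2$, which imposes at least $\tau+2$ conditions. If $b\ge d_2$, the $3\times2$ syzygy matrices form a space of dimension $\sum d_i+6$, and $g$ is given by their maximal minors. The automorphisms of $R(-b)\oplus R(-b')$ of determinant one act freely, preserve the minors, and form a group of dimension $b'-b+2$. Since $\dim V=\sum d_i+3$, the codimension is at least $b'-b-1\ge\sigma+1$.
\end{proof}

\begin{Lemma}\label{notY}
If $r\ge2$ and $\sigma,\tau\ge1$, then $Y\not\subset B$.
\end{Lemma}

\begin{proof}
For $r=2$, divide by the common linear factor and apply Lemma \ref{binary}. For $r\ge3$, let $\bg$ be general among $r$-tuples with a common zero $P$. The set of $(\bg,g')$ with $H_1(\bg,g')_j\ne0$ is invariant, and it is proper by \eqref{stanley}. The hypersurface where $\bg$ has a common zero is not invariant, because we may add multiples of $g'$ to $\bg$. So it is not contained in this set, and $H_1(\bg,g')_j=0$ for general $g'$. If $m$ is a general linear form vanishing at $P$, then $\bg|_m\notin B''$ by induction. By \eqref{factor}, $(mg',\bg)\in Y\setminus B$.
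\end{proof}

If $d_0=\cdots=d_{r-2}=2$, let $\Lambda\subset V$ be the set where the quadrics $g_0,\ldots,g_{r-2}$ contain a common line. For all other degrees let $\Lambda=\emptyset$. A dimension count gives
\begin{equation}\label{Lambda}
\codim\Lambda\ge3(r-1)-2(r-2)=r+1.
\end{equation}

\begin{Lemma}\label{conic}
If $r=3$, $d_0=2$ and $\sigma,\tau\ge2$, then $B\setminus\Lambda$ has codimension at least $5$.
\end{Lemma}

\begin{proof}
If $d_1=2$, then $\tau\ge2$ forces $j<d_2$, so $H_1(g)_j=H_1(g_0,g_1)_j$. This is zero unless the two conics share a line or are linearly dependent, and the second condition has codimension $5$. Now assume $d_1\ge3$. By Lemma \ref{binary}, $\codim B'\ge2$ and $\codim B''\ge4$. We stratify by the conic $g_0$.

If $g_0$ is smooth, the other forms restrict to binary forms of degrees $2d_i$, which we consider in degree $2j$. The parameters become $(2\sigma,2\tau)$, so Lemma \ref{binary} gives codimension at least $5$. The condition $g_0=0$ has codimension $6$. Double lines have codimension $3$, and \eqref{factor} gives two more conditions.

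It remains to find four conditions when $g_0$ is a pair of distinct lines meeting at $P$. Apply \eqref{factor} in both orders. Either the restriction of $\bg$ to one of the lines lies in $B''$, which gives four conditions, or both restrictions lie in $B'$. The two restrictions are independent, except that they have the same value in $\cc^3$ at $P$. Consider an orbit of $(\cc^*)^3$ in $\cc^3$ of codimension $k$. Let $t$ be the codimension of $B'$ among the triples whose value at $P$ is a given point of this orbit. We need $k+2t\ge4$.

We always have $k+t\ge2$. An invariant set contained in $\{g_i(P)=0\}$ is contained in $\{g_i=0\}$, which has codimension at least $4$. Hence $k+t\ge3$ if $k\ge1$. Finally, $t\ge1$ if $k=3$, by Lemma \ref{notY}. In all cases $k+2t\ge4$.
\end{proof}

\section{Dimension bounds for admissible families}\label{sec:adm}

We bound only those components of $B$ that can arise from a general complete intersection. They have two properties that survive our induction.

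\begin{definition}
An irreducible closed invariant set $W\subset\bigoplus_{i=1}^rR_{d_i}$ is \textit{admissible} if it contains $(x_1^{d_1},\ldots,x_r^{d_r})$ and if, for its general member, $V(g_1,\ldots,g_{r-1})$ is reduced and finite. An irreducible closed invariant set $Z\subset V$ is \textit{admissible} if its image $W$ under $g\mapsto(g_1,\ldots,g_r)$ is admissible.
\end{definition}

If $Z$ is admissible and $\sigma\ge1$, then $\mu,\nu\ge1$ by \eqref{stanley}, so Lemma \ref{product} is available.

\begin{Lemma}\label{inherit}
Let $r\ge3$ and let $W$ be admissible. Let $M\subset W\times\pp(R_1)$ be irreducible, closed and invariant, and suppose that it maps onto $W$ with general fiber of codimension $t$. Let $Z_M$ be the closure of the set of restrictions $\bg|_m$ with $(\bg,m)\in M$. Then $Z_M$ is admissible, and
\[\codim Z_M\le t+\dim\{Q\in N:mQ=0\}\le t+w\]
for general $(\bg,m)\in M$.
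\end{Lemma}

\begin{proof}
The fiber of $M$ over $(x_1^{d_1},\ldots,x_r^{d_r})$ is closed, nonempty and stable under the diagonal torus, so it contains some $x_i$. The corresponding restriction has $0$ in position $i$ and powers of distinct variables elsewhere. If $i\ne1$, add $x_1^{d_i-d_1}$ times the first entry to the $i$th. The last $r-1$ entries are now powers of distinct variables, which gives the first condition.

For general $(\bg,m)\in M$, the forms $g_1,\ldots,g_{r-1}$ cut out a reduced finite scheme, possibly empty, on the hyperplane $m=0$. For general $p_i$, the $r-2$ forms $g_i+p_ig_1$ with $2\le i\le r-1$ then also cut out a reduced finite scheme there. Indeed, Bertini's theorem applies away from $g_1=0$, and at the remaining points the differentials of $g_1,\ldots,g_{r-1}$ have rank $r-2$. This gives the second condition.

The set of pairs $(\bg,m)$ with $\bg|_m\in Z_M$ has the same codimension as $Z_M$. It contains $(\bg+mp,m)$ for all $(\bg,m)\in M$ and all $p$. Differentiating at $p=0$, we see that its codimension is at most the dimension of the space of conormal vectors to $M$ that annihilate every $mp$. Since $N$ has codimension $t$ in the conormal space of $M$, the inequality follows.
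\end{proof}

Let $Z$ be a component of $B$ that contains a hyperplane section of a general $f\in V^+$. Applying the lemma in $r+1$ variables, with $W=V^+$ and $M=\{(f,\ell):f|_\ell\in Z\}$, we see that $Z$ is admissible. For general $f$, the fiber of $M$ has codimension $\codim Z$ in $\pp^r$. So it suffices to bound the codimension of admissible subsets of $B$.

\begin{Lemma}\label{line}
Let $r\ge4$ and $d_0=\cdots=d_{r-2}=2$. Let $Z$ be admissible, and suppose that $g_1,\ldots,g_{r-2}$ contain a common line for all $g\in Z$. Then $Z\subset\Lambda$ or $c\ge r+2$.
\end{Lemma}

\begin{proof}
Assume $c\le r+1$. A dimension count gives $w\ge r-2$, so $c-w\le3$. For general $g\in Z$, the scheme $V(g_1,\ldots,g_{r-2})$ is a curve. If $g_0$ vanishes on one of its components, that component imposes at most three conditions on quadrics. It is then a line, and $Z\subset\Lambda$.

Otherwise, the set $T=V(g_0,\ldots,g_{r-2})$ is finite. For general $\lambda\in\cc^{r-2}$, let $X_\lambda$ be the complete intersection of the quadrics $g_i+\lambda_ig_0$. Away from $T$, this is a general fiber of a morphism $\pp^{r-1}\setminus V(g_0)\to\cc^{r-2}$. So it is reduced, it is smooth away from $T$, and monodromy permutes its components transitively. By invariance it contains a line, so it is a union of lines. None of them joins two points of $T$, since there are only finitely many such lines and $\lambda$ is general. As $X_\lambda$ is connected, all its lines pass through a single point. Thus $X_\lambda$ is a cone, and the quadrics defining it are singular at the vertex. Letting $\lambda\to0$, we find that $g_1,\ldots,g_{r-2}$ have a common singular point. Therefore
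\[w\ge r(r-2)-(r-1)\ge r+1,\]
which contradicts $w<c$.
\end{proof}

\begin{Proposition}\label{bound}
Let $r\ge2$ and $\sigma,\tau\ge1$, and let $Z\subset B$ be admissible of codimension $c$.
\begin{enumerate}
\item[(a)] We have $c\ge r$.
\item[(b)] If $\sigma\ge2$, then $c\ge r+1$.
\item[(c)] If $\sigma,\tau\ge2$ and $(r,\sigma)\ne(2,2)$, then $c\ge r+2$ or $Z\subset\Lambda$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $r=2$ this follows from Lemma \ref{binary}, since $g_1,g_2\neq0$ for general $g\in Z$, and $\Lambda=\{g_0=0\}$ when $d_0=2$. Let $r\ge3$ and assume the proposition for $r-1$.

If $\mu<r$, choose a component $M$ of $\{(\bg,m)\in W\times\pp(R_1):\bg|_m\in B''\}$ that maps onto $W$ with general fiber of codimension $\mu$. By Lemma \ref{inherit}, $Z_M\subset B''$ is admissible and
\begin{equation}\label{ZM}
\codim Z_M\le\mu+\kappa,\qquad\text{where }\kappa:=\dim\{Q\in N:mQ=0\}\le w.
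\end{equation}

\textit{Proof of} (a). Lemma \ref{product} gives $c\ge w+\mu$. If $\mu=r$ we are done. Otherwise $w+\mu\ge r$, by \eqref{ZM} and part (b) for $Z_M$.

\textit{Proof of} (c). By Lemma \ref{conic}, we may assume that $r\ge4$ if $d_0=2$. Suppose that $c\le r+1$ and $Z\not\subset\Lambda$.

If $\nu<r$, choose a component of $\{(\bg,g'):\bg\in W,\ H_1(\bg,g')_j\ne0\}$ that maps onto $W$ with general fiber of codimension $\nu$. Let $\kappa'=\dim\{Q\in N:g'Q=0\}$ at its general point. We claim that
\begin{equation}\label{nu}
\nu+\kappa'\ge\begin{cases}r&\text{if }d_0\ge3,\\ r-1&\text{if }d_0=2.\end{cases}
\end{equation}
For $d_0=2$, this follows from Lemma \ref{inherit} and part (a) for $B'$. For $d_0\ge3$, take the smallest closed invariant set containing the chosen component. It is irreducible and lies in $B'$, and it is admissible because its projection contains $W$. It contains all $(\bg+pg',g')$, so the tangent space argument of Lemma \ref{inherit} bounds its codimension by $\nu+\kappa'$. Again (a) gives the claim.

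In particular $w+\nu\ge3$, whether or not $\nu<r$. Lemma \ref{product} now shows that $\mu<r$. By Lemma \ref{line}, $Z_M$ is not contained in the locus $\Lambda$ for the degrees $(d_1,\ldots,d_r)$. So part (c) for $Z_M$ gives $\mu+\kappa\ge r+1$. Comparing this with Lemma \ref{product}, we obtain
\[\nu=1,\qquad\kappa=w,\qquad w+\mu=r+1.\]
Hence $w\ge2$. Lemma \ref{point}(b) then shows that $\mu\ge2$ and $\kappa'\le w-1\le r-2$. By \eqref{nu}, the only possibility is
\[d_0=2,\qquad\mu=2,\qquad w=r-1,\qquad\kappa'=r-2.\]
Since $\kappa=w$, the linear forms that kill $N$ form a subspace of codimension at most $2$, and the codimension is exactly $2$ by Lemma \ref{point}(b). The linear form $g'$ is general in a hypersurface, so it lies outside this subspace. Thus an $(r-2)$-dimensional subspace of $N$ is killed by a hyperplane of linear forms. Lemma \ref{point}(a) gives $(r-2)^2\le r-1$, which is false for $r\ge4$.

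\textit{Proof of} (b). If $\tau\ge2$, use (c) and \eqref{Lambda}. If $\tau=1$, then $j<d_r$, so $g_r$ plays no role. For general $g\in Z$, the scheme $\Gamma=V(g_1,\ldots,g_{r-1})$ is reduced, and \eqref{CB2} shows that the points of $\Gamma\cap V(g_0)$ are linearly dependent. A minimal dependent subset consists of $k+2$ points in linearly general position in a $\pp^k$, with $k\ge1$. Such sets depend on $(k+1)(r-1)+k$ parameters and impose independent conditions on forms of degree at least $2$. Therefore
\[c\ge r(k+2)-(k+1)(r-1)-k=r+1.\qedhere\]
\end{proof}

\begin{Corollary}\label{cor}
Suppose $\sigma,\tau\ge1$. If $r\ge3$, then $\codim B\ge3$. If $\sigma\ge2$, then $J\ne V^+$.
\end{Corollary}

\begin{proof}
By Lemmas \ref{codim2} and \ref{notY}, a component of $B$ of codimension at most $2$ has $w=0$, so it is admissible. Both statements now follow from Proposition \ref{bound}.
\end{proof}

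\section{The square case}\label{sec:square}

In this section $\sigma=0$. If $\bg$ is a regular sequence and $C=R/(\bg)$, then $C_{j-d_0}$ and $C_j$ are dual. The degree $j$ part of the Koszul complex of $g$ is then quasi-isomorphic to the symmetric matrix
\begin{equation}\label{sym}
g_0:C_{j-d_0}\longrightarrow C_j=C_{j-d_0}^*.
\end{equation}
Call $g\in B$ \textit{ordinary} if $H_0(g)_j$ and $H_1(g)_j$ are one-dimensional and if, for a syzygy $(u_i)$ spanning $H_1(g)_j$, there is some $p\in V$ with $\sum p_iu_i\notin(g)$. This is an invariant condition. It says that the determinant of any square matrix representing the complex near $g$ has nonzero differential at $g$.

\begin{Proposition}\label{square}
Suppose $\sigma=0$.
\begin{enumerate}
\item[(a)] A general point of $Y$ is ordinary.
\item[(b)] Let $\Sigma\subset B$ be irreducible of codimension $c\le2$, and suppose that it dominates the space of all $\bg$. At a general point of $\Sigma$, the kernel of \eqref{sym} has dimension at most $c$, and every nonzero $v$ in the kernel satisfies $v^2\ne0$ in $C$.
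\end{enumerate}
\end{Proposition}

We prove this by reduction modulo $2$. As in \cite{PP,AOPP}, the point is that derivations kill squares. Over a field of characteristic $2$, let $E=H^r_{\mathfrak m}(R)$ be the top local cohomology at the origin. We identify $E$ with the graded dual of $R$, with $x^{-\beta-\mathbf 1}$ dual to $x^\beta$. Frobenius acts on $E$ by a map $F\mapsto F^{[2]}$, which squares coefficients and sends $x^{-\beta-\mathbf1}$ to $x^{-2\beta-\mathbf2}$. If $F$ is a functional on $R_j$, then $F^{[2]}$ is a functional in degree $2j+r=\sum d_i$. It is killed by the operators $\partial/\partial x_k$ and by every derivation of the ground field. The next identity plays the role of the Parseval--Rayleigh identities of \cite{AOPP}.

\begin{Lemma}\label{frob}
In characteristic $2$, if $g_0,\ldots,g_r\in\mathfrak m$ kill $F\in E$, then $g_0\cdots g_rF^{[2]}=0$.
\end{Lemma}

\begin{proof}
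Adding elements of a high power of $\mathfrak m$ to the $g_i$ changes nothing, so we may assume that $g_1,\ldots,g_r$ is a system of parameters of $R_{\mathfrak m}$. Then $F=[v/g_1\cdots g_r]$ with $g_0v\in(g_1,\ldots,g_r)$. Hence $g_0\cdots g_rF^{[2]}=[g_0v^2/g_1\cdots g_r]=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{square}]
(a) Let $P=[0:\cdots:0:1]$. First work in characteristic $2$, with the $g_i$ generic forms in the ideal $I_P$. Let $F$ be a functional on $R_j$ killed by all the $g_i$. Differentiating the identity of Lemma \ref{frob} with respect to one coefficient of each $g_i$, we see that $F^{[2]}$ vanishes on $I_P^{r+1}$. The monomial $x^{2\beta+\mathbf1}$ lies in $I_P^{r+1}$ unless $x^\beta=x_r^j$. So $F$ is a multiple of $\ev_P$. By semicontinuity, $\dim H_0(g)_j=1$ for general $g\in Y$ over $\cc$.

For such $g$, the scheme $\Gamma=V(g_2,\ldots,g_r)$ is reduced, and $P$ is the only common zero of $g_0$ and $g_1$ on it. We have $2j=e_\Gamma+d_0+d_1-1$. By \eqref{CB}, no nonzero element of $S_{j-d_0-d_1}=S_j^\perp$ is supported at $P$, so $H_2(g)_j=0$. The Euler characteristic of the complex is zero, and hence $\dim H_1(g)_j=1$.

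Suppose that a relation $u_0g_0+u_1g_1=0$ in $S_j$ has $u_0(P)=u_1(P)=0$. Then $u_0=\chi g_1$ and $u_1=-\chi g_0$ for some $\chi\in\cc^\Gamma$, whose value at $P$ we may choose freely. By \eqref{CB}, pairing with $\chi$ is a functional on $S_j$ that vanishes on $(g_0,g_1)_j$. It is therefore a multiple of $\ev_P$, and it is zero for a suitable $\chi(P)$. Then $\chi\in S_{j-d_0-d_1}$, and the relation is a Koszul relation. So a syzygy spanning $H_1(g)_j$ does not vanish at $P$, and $g$ is ordinary.

(b) The tuples for which $\bg$ is a regular sequence form an open subscheme of $V$ over $\mathbb Z$. Inside it, the locus where the conclusion of (b) fails is closed and stable under rescaling $g_0$. Suppose that over $\cc$ this locus has a component of codimension at most $c$ that dominates the space of $\bg$. That component is defined over a number field and contains $\{g_0=0\}$. Reducing its closure modulo a prime above $2$, we get an irreducible subvariety over $\overline{\mathbb F}_2$ of codimension at most $c$ that contains $\{g_0=0\}$ and on which the conclusion fails.

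We work over the function field of this subvariety, with $g$ its generic point. The coefficients of $\bg$ are algebraically independent. As $\partial$ runs over the derivations of the field, the vectors $\partial g$ form a subspace $T\subset V$ of codimension at most $c$. For $I\subset\{0,\ldots,r\}$ write $g_I=\prod_{i\in I}g_i$, and let $I_0=\{1,\ldots,r\}$.

The map $v\mapsto F=[v/g_{I_0}]$ identifies the kernel of \eqref{sym} with the functionals on $R_j$ killed by all the $g_i$, and $g_{I_0}F^{[2]}=[v^2/g_{I_0}]$. Let $\K$ be the span of these $F^{[2]}$. It has the same dimension as the kernel, and it is stable under every $\partial$. Put $t=\dim g_{I_0}\K$. Differentiating Lemma \ref{frob} shows that the annihilator of $T$ contains a vector whose $0$th component is $g_{I_0}F^{[2]}$. Hence
\begin{equation}\label{T}
\codim(T+R_{d_0})\le c-t,
\end{equation}
where $R_{d_0}\subset V$ is the $0$th summand. If $g_{I_0}$ were injective on $\K$, the conclusion of (b) would hold at $g$, also after extending scalars. So the kernel $\K_0$ of $g_{I_0}$ on $\K$ is nonzero.

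Choose $I\subset I_0$ minimal with $g_I\K_0=0$. Then $I\ne\emptyset$ and $\dim g_I\K=t$. Choose $G\in\K_0$ such that $G_i:=g_{I\setminus i}G$ is nonzero for every $i\in I$. Differentiating $g_IG=0$ gives $\sum_{i\in I}(\partial g_i)G_i\in g_I\K$. Together with \eqref{T}, this shows that
\begin{equation}\label{two}
\dim\sum_{i\in I}R_{d_i}G_i\le(c-t)+t\le2.
\end{equation}
This is a space of functionals in degree $b=\sum_{i\notin I}d_i\ge2$, and $G_i$ is a functional in degree $b+d_i\ge b+2$.

Pass to the algebraic closure. The Hilbert function of $R/\mathrm{Ann}(G_i)$ is at most $2$ in degree $b$. By Macaulay's theorem it is at most $2$ in all higher degrees, and by symmetry it is at most $2$ in degrees $1$ and $2$. So $G_i$ is apolar to a scheme $\xi_i$ of length at most $2$, and in each degree from $1$ to $b+d_i-1$ its contractions are exactly the functionals on $\xi_i$. By \eqref{two}, the union $\xi$ of the $\xi_i$ has length at most $2$.

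Choose $i\in I$ with $d_i$ maximal, and a point $P\in\xi_i$. Every $g_k$ with $k\in I$ kills $G_i$, because $g_IG=0$ and $g_k^2G=0$. Hence $g_k$ kills $\ev_P$ in degree $b+d_i-1>d_k$, and so $g_k(P)=0$. Next, there is a linear form $m$ such that $mG_k=\lambda_k\ev_P$ for all $k\in I$, with the $\lambda_k$ not all zero: take $m$ not vanishing on $\xi$, but vanishing at the point residual to $P$ if there is one. Apply the operators $\partial/\partial x_1,\ldots,\partial/\partial x_r$ to $g_IG=0$ and multiply by $m$. This gives $\sum_{k\in I}\lambda_k\nabla g_k(P)=0$. Thus some of the generic forms $g_1,\ldots,g_r$ have a common zero at which their gradients are dependent, contrary to Bertini's theorem.
\end{proof}

Proposition \ref{square} does not say that the determinant of \eqref{sym} defines a normal hypersurface. The following version of Lagrange interpolation takes the place of normality.

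\begin{Lemma}\label{extend}
Let $\Phi$ be a holomorphic symmetric $n\times n$ matrix on a complex manifold, and suppose that $D=\{\det\Phi=0\}$ is a reduced hypersurface. Let $K\subset\OO^n$ be the kernel line bundle on the smooth locus $D^{\sm}$. Suppose that the fibers of $K$ have only finitely many limits at a point $z\in D$, and that $\langle(d\Phi)_zv,v\rangle\ne0$ for every nonzero $v\in\ker\Phi(z)$. Then every holomorphic map $\psi:K\to\OO_{D^{\sm}}$ that is bounded on unit vectors is, near $z$, the restriction of a holomorphic map $\OO^n\to\OO$.
\end{Lemma}

\begin{proof}
Choose general local coordinates $(y,t)$ centered at $z$, with $t\in\cc$. Then $D$ is finite over the $y$-space, and $\langle\partial_t\Phi(z)\,v,v\rangle\ne0$ for each of the finitely many limit directions $v$. For $y$ outside a hypersurface, $\det\Phi(y,t)$ has simple roots $t_1,\ldots,t_k$ near $0$, with kernel vectors $v_1,\ldots,v_k$. Set
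\[\Psi_{(y,t)}(v)=\sum_{\alpha=1}^k\frac{\psi(v_\alpha)}{\langle\partial_t\Phi(y,t_\alpha)v_\alpha,v_\alpha\rangle}\left\langle\frac{\Phi(y,t)-\Phi(y,t_\alpha)}{t-t_\alpha}\,v_\alpha,\ v\right\rangle.\]
This does not depend on the ordering or the scaling of the $v_\alpha$, and it is bounded near $z$. So it extends holomorphically. At $t=t_\beta$ and $v=v_\beta$, the terms with $\alpha\ne\beta$ vanish because $\Phi$ is symmetric, and the remaining term is $\psi(v_\beta)$.
\end{proof}

\section{Pencils of complete intersections}\label{sec:pencil}

Corollary \ref{cor} says that $J$ is a proper subset when $\sigma\ge2$ and $\tau\geq1$. We will need to know that suitable pencils avoid it.

\begin{Lemma}\label{step}
Let $r\ge3$, and define $B',J',J''$ using any index $s$. Suppose that
\[\codim J''\ge2,\qquad\codim J'\ge1,\qquad\codim B'\ge3.\]
Then for general $\bar f=(f_i)_{i\ne s}$, the set of $f_s$ with $f\in J$ has codimension at least $2$.
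\end{Lemma}

\begin{proof}
Suppose not. Then there is a component $Z$ of $B$ such that, for general $\bar f$, the forms $f_s$ for which some $f|_\ell$ lies in $Z$ form a cone of codimension at most one. Counting dimensions gives $c\le r+1$.

We first show that $w\le1$. Assume $w\ge2$, and take $\bar f$ and $f'\in R^+_{d_s-1}$ general. For every $m$ in a general pencil of linear forms, we have $\bar f|_m\notin W\cup J''$. If $d_s=2$, we also have $\bar f|_{f'}\notin W$. On the other hand, $(\bar f,mf')|_\ell\in Z$ for some $m$ in the pencil and some $\ell$. Since $\bar f|_\ell\in W$, the form $\ell$ is not proportional to $m$ or to $f'$. Thus $H_1(\bar f,m,\ell)_{j-d_s+1}=0$, and the hypothesis on $J'$ gives $H_1(\bar f,f',\ell)_j=0$. This contradicts \eqref{factor}.

So $w\le1$. Then $W\not\subset J''$, which means that $\mu=r$. The hypothesis on $B'$ gives $w+\nu\ge3$. Lemma \ref{product} now yields $c\ge r+2$, a contradiction.
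\end{proof}

\begin{Proposition}\label{pencil}
Let $r\ge3$ and $\tau\ge2$.
\begin{enumerate}
\item[(a)] If $\sigma\ge3$, then $\codim J\ge2$.
\item[(b)] Let $\sigma=2$, and assume Theorem \ref{empty} in at most $r+1$ variables. Then for general $f_0,\ldots,f_{r-1}$, the set of $f_r$ with $f\in J$ has codimension at least $2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
If $r=3$ and $d_0=2$, both parts follow from Lemma \ref{conic}, because pairs of quadrics in $\pp^3$ with a common line have codimension at least $2$. So we assume that $d_0\ge3$ if $r=3$.

(a) We apply Lemma \ref{step} with $s=0$. Corollary \ref{cor} gives the hypotheses on $J'$ and $B'$. The hypothesis on $J''$ holds by induction if $r\ge4$. If $r=3$, it holds because $\codim B''\ge4$ by Lemma \ref{binary}. By the first assertion of Lemma \ref{codim2}, every invariant hypersurface in $V^+$ dominates the space of $\bar f$. So Lemma \ref{step} gives $\codim J\ge2$.

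(b) First suppose that $\tau=2$, so that $j=d_r$. Let $S=R^+/(f_0,\ldots,f_{r-1})$. Corollary \ref{cor}, applied with $d_r+1$ in place of $d_r$, shows that $\ell:S_{j-1}\to S_j$ is injective for every $\ell\ne0$. Therefore $f|_\ell\in B$ if and only if $f_r\in\ell S_{j-1}$. The codimension of this subspace is the coefficient of $t^j$ in $\prod_{i<r}(1+t+\cdots+t^{d_i-1})$. By symmetry it equals the coefficient of $t^2$, which is
\[\binom{r+1}2-\#\{i<r:d_i=2\}\ge r+2.\]
Letting $\ell$ vary in $\pp^r$ gives the claim.

Now suppose that $\tau\ge3$. We apply Lemma \ref{step} with $s=r$. The locus $B''$ has parameters $\sigma''\ge3$ and $\tau''\ge\tau$, so $\codim J''\ge2$ by (a), or by Lemma \ref{binary} if $r=3$. After reordering the degrees, $B'$ has parameters $\sigma'=1$ and $\tau'\ge2$. If $d_r=2$, then $r=2\tau\ge6$. So in all cases $B'$ involves at least three variables, and $\codim B'\ge3$ by Corollary \ref{cor}.

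It remains to see that $J'$ is a proper subset. For $r\ge4$ this is Theorem \ref{empty}. For $r=3$, parity forces $d_3\ge4$, so the lowered degrees $d_0'\le\cdots\le d_3'$ are all at least $3$. For these degrees,
\[h_j-h_{j-1}=\min\{\tau'+1,\ d_0'\}\ge3.\]
So $J'$ is a proper subset by the case $r=3$ of \eqref{conj}, proved in \cite{BMMN}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{empty}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{empty}]
We use induction on $r\ge4$. Let $j=e/2$, so that $\sigma=1$ and $\tau\ge2$. If the theorem fails, then $B$ has an admissible component $Z$ of codimension $c\le r$.

\medskip
\textit{Step 1: $Z$ dominates the space of $\bg$.}
Lemma \ref{product} gives $w+\mu\le r$. Suppose that $\mu<r$. By \eqref{ZM}, there is an admissible $Z_M\subset B''$ of codimension at most $r$. The parameters of $B''$ are $(d_0,\tau)$, so Proposition \ref{bound}(c) shows that $Z_M$ lies in the corresponding locus $\Lambda$. Then Lemma \ref{line} and \eqref{Lambda} give $c\ge r+1$, a contradiction. Hence $\mu=r$ and $w=0$.

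\medskip
\textit{Step 2: a determinantal hypersurface.}
Put $a=j-d_0$. Let $i=1$ if $d_0\ge3$, and let $i=r$ if $d_0=2$. Then
\begin{equation}\label{degrees}
d_i\le a+1.
\end{equation}
Indeed, in the first case $2(a+1)\ge r(d_1-1)-(d_0-1)\ge3(d_1-1)\ge2d_1$. In the second case $a+1=j-1\ge d_r$.

Let $T$ be a sufficiently small dense open set in the space of tuples $(g_k)_{k\ne0,i}$. Each point of $T$ defines a reduced complete intersection $\Gamma\subset\pp^{r-1}$, with coordinate ring $S$, and
\begin{equation}\label{eGamma}
e_\Gamma+d_i-1=a+1+j.
\end{equation}
Let $U\subset T\times\pp(R_{d_i})$ be the open set where $\bg\notin J''$ and $g_i$ vanishes at no more than one point of $\Gamma$. Apply Proposition \ref{pencil} to $J''$, using part (a) if $d_0\geq3$, and part (b) with the inductive hypothesis if $d_0=2$. It shows that the complement of $U$ has codimension at least $2$ in each fiber over $T$.

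By \eqref{CB2} and \eqref{eGamma}, the spaces $C_l=(R/(\bg))_l$ for $l\le j$ form vector bundles $\C_l$ on $U$, and $\C_{a+1}$ and $\C_j$ have the same rank. By the definition of $J''$,
\begin{equation}\label{inj}
m:C_a\to C_{a+1}\ \text{ is injective for every nonzero $m\in R_1$, at every point of $U$.}
\end{equation}
On $X=U\times\pp(R_{d_0-1})$, multiplication by $g'\in R_{d_0-1}$ defines a map
\[\phi:\C_{a+1}\otimes\OO(-1)\longrightarrow\C_j.\]
Its determinant is nonzero by \eqref{stanley}. Let $D\subset X$ be the divisor that it defines.

Locally, after passing to affine cones, $X$ maps by a submersion to the space of tuples containing $B'$. The map is $(g',\bg)$ if $d_0\ge3$, and it is $\bg|_{g'}$ if $d_0=2$. The complex $\phi$ is quasi-isomorphic to the pullback of the degree $j$ part of the Koszul complex. Since $B'$ has $\sigma'=0$, Section \ref{sec:square} applies to it.

Let $\Sigma$ be a component of codimension at most $2$ of the closure of the set of non-ordinary points of $B'$. It is invariant, and it is not the locus of tuples with a common zero, by Proposition \ref{square}(a). By Lemma \ref{codim2}, Proposition \ref{square}(b) applies to it. So near a general point of $\Sigma$, the complex is represented by a symmetric matrix $\Phi$ as in \eqref{sym}, and
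\begin{equation}\label{aniso}
\langle(d\Phi)v,v\rangle\ne0\quad\text{for every nonzero }v\in\ker\Phi,
\end{equation}
because varying the first form in a direction $p$ gives the pairing of $p$ with $v^2$. If $\Sigma$ had codimension one, the kernel would be one-dimensional and the point would be ordinary. Hence $\Sigma$ has codimension $2$.

We conclude that $D$ is reduced. Moreover, near a general point of any component of its singular locus of codimension $2$ in $X$, the map $\phi$ is equivalent, up to an invertible block, to a symmetric matrix satisfying \eqref{aniso}. On $D^{\sm}$, the kernels of $\phi$ form a line bundle $K\subset\C_{a+1}$.

\medskip
\textit{Step 3: summing over factorizations.}
Consider the incidence correspondence
\[\Theta=\{(\bg,[g'],[m],[u]): (\bg,[g'])\in X,\ [m]\in\pp(R_1),\ [u]\in\pp(C_a),\ g'mu=0\}.\]
By \eqref{inj}, it maps properly to $D$. Also by \eqref{inj}, multiplication defines a morphism $\pp(R_1)\times\pp(C_a)\to\pp(C_{a+1})$. As in Hopf's lemma on bilinear maps, this morphism is finite, because the pullback of $\OO(1)$ is ample. Hence $\Theta$ is finite over $D^{\sm}$.

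For general $\bg$, Step 1 shows that the fiber of $Z$ is a cone of codimension at most $r$ in $R_{d_0}$. Its projectivization meets the $r$-dimensional variety of products $mg'$, where $m$ is arbitrary and $g'$ runs over any given pencil. So the image of $\Theta$ meets every line in $\{\bg\}\times\pp(R_{d_0-1})$. It follows that some component $\Theta_0$ of $\Theta$ dominates a component $D_0$ of $D$.

Over $D^{\sm}$, the pullback of $K$ to $\Theta_0$ is spanned by $mu$, and $mu\mapsto m\otimes u$ is a well-defined map from this line bundle to $R_1\otimes\C_a$. Its trace down to the smooth variety $D_0\cap D^{\sm}$ is regular. Extending by zero on the other components of $D^{\sm}$, we get a map of vector bundles on $D^{\sm}$,
\[\psi:K\longrightarrow R_1\otimes\C_a.\]
It is nonzero, since its composite with multiplication $R_1\otimes\C_a\to\C_{a+1}$ is $\deg(\Theta_0/D_0)$ times the inclusion of $K$. By \eqref{inj} and compactness, $|m|\,|u|/|mu|$ is locally bounded on $X$ for any choice of metrics. So $\psi$ is bounded on unit vectors near every point of $D$.

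\medskip
\textit{Step 4: $\psi$ extends to a map that is independent of $g'$.}
Define a sheaf $\mathcal F$ on $X$ by
\[0\longrightarrow\C_j^*\otimes\OO(-1)\xrightarrow{\ \phi^*\ }\C_{a+1}^*\longrightarrow\mathcal F\longrightarrow0.\]
It is a Cohen--Macaulay sheaf on $D$ whose restriction to $D^{\sm}$ is $K^*$. Thus $\psi$ is a section of $\mathcal F\otimes R_1\otimes\C_a$ over $D^{\sm}$.

Let $z$ be a general point of a component of the singular locus of $D$ of codimension $2$ in $X$. The fibers of $K$ have finitely many limits at $z$, because the boundary of the graph of $K$ has dimension less than $\dim D$. By Step 2 and Lemma \ref{extend}, $\psi$ extends across $z$ holomorphically. It therefore extends algebraically, since the analytic local ring is faithfully flat over the algebraic one. The remaining points have codimension at least $2$ in $D$. As $\mathcal F$ is Cohen--Macaulay, $\psi$ extends to all of $X$.

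The bundle $\OO(-1)$ has no cohomology on $\pp(R_{d_0-1})$, so the pushforward of $\mathcal F$ to $U$ is $\C_{a+1}^*$. Hence $\psi$ is induced by a nonzero map of vector bundles on $U$,
\[\theta:\C_{a+1}\longrightarrow R_1\otimes\C_a.\]

\medskip
\textit{Step 5: there is no such map.}
Restrict to the fiber $U_\Gamma\subset\pp(R_{d_i})$ over a general point of $T$, on which $\theta$ is still nonzero. The bundle $\C_a$ extends to $\pp(R_{d_i})$ as the cokernel in
\[0\longrightarrow S_{a-d_i}\otimes\OO(-1)\longrightarrow S_a\otimes\OO\longrightarrow\C_a\longrightarrow0.\]
By \eqref{CB2}, this cokernel is locally free wherever $g_i$ vanishes at no more than two points of $\Gamma$, hence outside a set of codimension $3$. It has projective dimension at most one, so it is reflexive. Since the complement of $U_\Gamma$ has codimension at least $2$, we get $H^0(U_\Gamma,\C_a)=S_a$.

It follows that $\theta$ is induced by a constant linear map $S_{a+1}\to R_1\otimes S_a$. Let $\delta:S_{a+1}\to S_a$ be a nonzero component of this map. Then
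\[\delta(g_iS_{a+1-d_i})\subset g_iS_{a-d_i}\qquad\text{for all }[g_i]\in U_\Gamma.\]
Fix $P\in\Gamma$. A general $g_i$ vanishing at $P$ lies in $U_\Gamma$. By \eqref{degrees}, the multiples of such forms span all the elements of $S_{a+1}$ that vanish at $P$. So $v(P)=0$ implies $\delta(v)(P)=0$. In other words, $\delta$ is multiplication by a function $\chi\in\cc^\Gamma$, and $\chi S_{a+1}\subset S_a$.

By \eqref{eGamma} we have $e_\Gamma-1-a=j+1-d_i\ge0$. Now \eqref{CB} shows that $\chi$ is orthogonal to
\[S_{a+1}\cdot S_{e_\Gamma-1-a}=S_{e_\Gamma}=\cc^\Gamma.\]
Thus $\chi=0$ and $\delta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Gorenstein duality we may assume $\sigma\ge0$. Then $h_{j-1}\le h_j$, and $\mathcal L_j(A)$ is the set of $\ell$ with $f|_\ell\in B$. In view of \eqref{expected}, we only need a lower bound on its codimension.

If $\sigma=0$ or $\tau<0$, then $h_{j-1}=h_j$, and $\mathcal L_j(A)\ne\pp^r$ by \eqref{stanley}. If $\sigma\ge1$ and $\tau=0$, then $j<d_r$ and $h_j-h_{j-1}=1$. In this case \eqref{CB2} shows that $\mathcal L_j(A)$ consists of the hyperplanes through at least two points of $V(f_0,\ldots,f_{r-1})$, so it has codimension $2$. If $\sigma\ge2$ and $\tau\ge1$, then $\mathcal L_j(A)$ is empty by Corollary \ref{cor}. If $\sigma=\tau=1$, then $h_j-h_{j-1}=r-1$, and the codimension is at least $r$ by Proposition \ref{bound}(a).

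The remaining case is $\sigma=1$ and $\tau\ge2$. For $r\ge4$ this is Theorem \ref{empty}, and for $r=2,3$ it is the result of \cite{BMMN}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOPP} K. A. Adiprasito, R. Oba, S. A. Papadakis and V. Petrotou, \textit{Parseval--Rayleigh identities for homogeneous complete intersections}, arXiv:2511.05288.

\bibitem{BMMN} M. Boij, J. Migliore, R. M. Mir\'o-Roig and U. Nagel, \textit{The non-Lefschetz locus}, J. Algebra \textbf{505} (2018), 288--320; arXiv:1609.00952.

\bibitem{BMMN2} M. Boij, J. Migliore, R. M. Mir\'o-Roig and U. Nagel, \textit{Lefschetz properties of complete intersections and maximal variation of hyperplane sections}, arXiv:2610.25521.

\bibitem{BH} W. Bruns and J. Herzog, \textit{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{EGH} D. Eisenbud, M. Green and J. Harris, \textit{Cayley--Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. \textbf{33} (1996), 295--324.

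\bibitem{LC} A. LaClair, \textit{The non-Lefschetz locus of monomial complete intersections in positive characteristic}, arXiv:2609.26738.

\bibitem{L} H. K. Larson, \textit{Normal bundles of lines on hypersurfaces}, Michigan Math. J. \textbf{70} (2021), 115--131.

\bibitem{M1} E. Marangone, \textit{The non-Lefschetz locus of vector bundles of rank $2$ over $\pp^2$}, arXiv:2110.02377.

\bibitem{M2} E. Marangone, \textit{The non-Lefschetz locus of conics}, arXiv:2404.16238.

\bibitem{PP} S. A. Papadakis and V. Petrotou, \textit{The characteristic $2$ anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem{S} R. Stanley, \textit{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\bibitem{W} J. Watanabe, \textit{The Dilworth number of Artinian rings and finite posets with rank function}, Adv. Stud. Pure Math. \textbf{11} (1987), 303--312.

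\end{thebibliography}

\end{document}
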